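\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}

\begin{document}

\title{\textbf{On differential substitutions and continual classes of evolution equations}}
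\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If a differential substitution $u=s(x,t,v,\dotsc,v_m)$ of order $m\neq2$ is admitted by a single evolution equation of order at least two, then it is admitted by a continual class of equations. This class consists of all equations which have a zero-curvature representation with a fixed $x$-part in a certain finite-dimensional Lie algebra. For $m=2$ there are exceptions, each composed of a Riccati substitution and the introduction of a potential. A time-independent exception is admitted by at most two equations independent modulo first-order ones, and this bound is attained.
\end{abstract}

\section{Introduction}

The Miura transformation $u=v_1-\frac12v^2$ was found in \cite{M68} as a link between the Korteweg--de~Vries (KdV) equation and the modified KdV equation. Sakovich \cite{S05} showed that the equations admitting it form the continual class $u_t=(D_x^3+2uD_x+u_1)p$, where $p$ is any function of $x$, $t$, $u$ and finitely many derivatives $u_i=\partial_x^iu$. He also showed that this is the class of equations having a zero-curvature representation (ZCR) with a certain fixed $x$-part. On the other hand, not every expression can serve as a substitution \cite{S90}. One may therefore ask whether every substitution which works for one equation works for a continual class.

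Several related results are known. Sokolov \cite{Sok88} connected substitutions with pseudosymmetries and ZCRs, and a matrix ZCR with a fixed $x$-part always represents a continual class \cite{S95}. Startsev classified the first-order substitutions under the assumption that they are admitted by a continual class \cite{St98}, and gave criteria for the existence of such classes for systems \cite{St17}. Khabirov \cite{Kh95} classified the substitutions of autonomous second-order equations. Igonin \cite{I05} described the substitutions of a translation-invariant equation by transitive actions of its Wahlquist--Estabrook algebra. This algebra may be infinite-dimensional. For the KdV equation, the image of a transitive action was shown to be finite-dimensional from the explicit form of the algebra \cite{I06}. To our knowledge, the question has not been settled for arbitrary equations, even for first-order substitutions.

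Here we answer it for substitutions and equations of all orders, with no integrability assumption. In Section~\ref{s2}, we attach a Lie algebra to a substitution and find all admitted equations when this algebra is finite-dimensional. In Section~\ref{s3}, we show that one admitted equation restricts the size of the algebra. In Sections~\ref{s4}--\ref{s7}, we deduce that the algebra is finite-dimensional unless the substitution has order two and a special form (Theorem~\ref{t1}). In Section~\ref{s8}, we show that exceptions exist and give a sharp bound for the number of equations admitting them (Theorem~\ref{t2}). Section~\ref{s9} contains concluding remarks.

\section{The zero-curvature representation} \label{s2}

Let us consider an evolution equation
\begin{equation}
u_t=f(x,t,u,u_1,\dotsc,u_n),\qquad f_{u_n}\neq0,\qquad n\geq2, \label{e1}
\end{equation}
which admits the substitution
\begin{equation}
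u=s(x,t,v,v_1,\dotsc,v_m),\qquad s_{v_m}\neq0,\qquad m\geq1. \label{e2}
\end{equation}
This means that \eqref{e2} maps all solutions of some local evolution equation for $v$ to solutions of \eqref{e1}. The two equations then have the same order.

All functions are complex-analytic, and all statements are local near a generic point. We may move to a nearby point finitely many times, in particular to adjoin finitely many algebraic functions. We write $F$ for the field of meromorphic functions of $x,t$ and finitely many $u_i$, and $F_v$, $F_w$ for the similar fields of other dependent variables. The field of functions of $x,t$ is $F_0$. Dimensions are taken over $F$ unless the context is a complex Lie algebra or another field is named.

Solving \eqref{e2} as $v_m=A(x,t,u,y)$, where $y=(v,\dotsc,v_{m-1})$, we take $x,t,y,u,u_1,\dotsc$ as coordinates. With $\partial_i=\partial/\partial u_i$, the total derivatives on $F_v$ are the commuting vector fields
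\begin{equation}
D=\partial_x+\sum_{i\geq0}u_{i+1}\partial_i+X,\qquad D_t=\partial_t+\sum_{i\geq0}(D^if)\partial_i+T. \label{e3}
\end{equation}
Here $X$ and $T$ are \emph{vertical}, that is, they have only $y$-components, and $X$ contains no $u_i$ with $i>0$. For a vertical field $Y$ we put $\nabla Y=[D,Y]$, $\nabla_tY=[D_t,Y]$ and $\partial_iY=[\partial_i,Y]$. The field
\[
C=[\partial_0,D]=A_u\,\partial/\partial v_{m-1}
\]
is the analogue of the characteristic matrix of a ZCR \cite{Mar93,S95}. For $j\leq m$, the fields $C,\dotsc,\nabla^{j-1}C$ span the same distribution as $\partial/\partial v_{m-1},\dotsc,\partial/\partial v_{m-j}$. We define $\partial_{-k-1}=(-\nabla)^kC$ for $k\geq0$, so that
\begin{equation}
[\partial_i,D]=\partial_{i-1},\qquad \partial_i\nabla=\nabla\partial_i+\partial_{i-1},\qquad i\in\mathbb{Z}. \label{e4}
\end{equation}

Let $\cG$ be the smallest $F$-space which contains $C$ and is stable under $\nabla$ and the $\partial_i$, $i\geq0$. It is spanned by commutators of $D$ and the $\partial_i$, so it is a Lie algebra. We say that \eqref{e2} is of \emph{finite type} if $\dim\cG<\infty$.

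We shall often use the following consequence of \eqref{e4}, which we call \emph{descent}. If an $F$-space is stable under $\nabla$ (under $D$, for a space of functions) and under $\partial_i$ for all large $i$, then it is stable under all $\partial_i$, and hence under $\cG$. The second condition is automatic for finite-dimensional spaces. In particular, if the $\nabla^kC$ span a finite-dimensional space in $\cG$, or in a quotient of $\cG$ by a stable ideal, then they span everything.

Put $f_*=\sum_kf_{u_k}D^k$, and define $c_{ij}$ by the formal expansion $D^i\circ f_*=\sum_jc_{ij}D^j$, $i\in\mathbb{Z}$. Then $c_{j-n,j}=f_{u_n}$, and the function $c_{ij}$ has order at most $2n+i-j$. We have
\begin{equation}
[\partial_j,D_t]=\sum_{i\geq j-n}c_{ij}\partial_i . \label{e5}
\end{equation}
Indeed, the difference $Z_j$ of the two sides is vertical and vanishes for large $j$, while $c_{i+1,j}=Dc_{ij}+c_{i,j-1}$ gives $Z_{j-1}=[Z_j,D]$. For $j=-1$ we get
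\begin{equation}
\nabla_tC=\sum_{k=0}^nq_k\nabla^kC,\qquad q:=q_n=(-1)^{n+1}f_{u_n}, \label{e6}
\end{equation}
where the $q_k$ have order at most $2n$. By \eqref{e5} and \eqref{e6}, $\cG$ is stable under $\nabla_t$.

Next, we choose a normal gauge, as in \cite{IM13}. After shifting $x$ and $t$, and shifting $u$ by a polynomial in $x$, the base point is $x=t=u_i=0$. By solving ordinary differential equations we find new coordinates $y\mapsto\tilde y(x,t,y)$ in which $X=0$ for $u=0$, and $T=0$ for $x=u=u_1=\dotsb=0$. Let $\cG^h$ be defined like $\cG$, but with holomorphic coefficients. Its values at the base point form a transitive complex Lie algebra $\fg$ of vector fields in $y$.

All Taylor coefficients, with respect to $x,t,u_i$, of $X$, of $T$ and of every $Y\in\cG^h$ lie in $\fg$. This follows by induction on the order of the coefficient. For $Y$ we use $\partial_iY\in\cG^h$ and
\[
Y_x=\nabla Y-\sum u_{i+1}\partial_iY-[X,Y],\qquad Y_t=\nabla_tY-\sum(D^if)\partial_iY-[T,Y].
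\]
For $X$ and $T$ we use the normalization, the inclusions $\partial_iX,\partial_iT\in\cG^h$ (see \eqref{e5}), and the relation $T_x=fC$ at $u=u_1=\dotsb=0$. Fields independent at the base point are independent over $F$. Therefore $\fg$ is finite-dimensional if and only if $\cG$ is. In that case $\cG=F\otimes\fg$, and $X,T$ form a $\fg$-valued ZCR
\begin{equation}
D_xT-D_tX+[X,T]=0, \label{e7}
\end{equation}
where the total derivatives act on the coefficients only.

Finally, let \eqref{e2} be of finite type. The normalizer $\fn$ of $\fg$ among the vector fields in $y$ is finite-dimensional, because the centralizer of a transitive algebra has dimension at most $m$. An equation $u_t=f+g$, of any order, admits \eqref{e2} if and only if $gC=\nabla Z$ for a vertical field $Z$. Descending induction in \eqref{e4} then gives $\partial_iZ\in\cG$ for all $i$, so $Z\in F\otimes\fn$. The class of $Z$ modulo $\cG$ is annihilated by $D$. Hence $Z\in\sum_jc_j(t)N_j+\cG$, where $N_1,\dotsc,N_r$ is a basis of $\fn$ modulo $\fg$.

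Now we apply the cyclic basis method \cite{S95}. Let $\Lambda(\nabla)C=0$ be the closure equation of minimal order, and let $L$ be the formal adjoint of $\Lambda$. The inclusion $gC\in\nabla\cG$ means that $g=p\Lambda+D\circ P$ for a function $p$ and an operator $P$, that is, $g=Lp$. Since $\cG=FC+\nabla\cG$, there are $f^{(j)}\in F$ with $\nabla N_j\in f^{(j)}C+\nabla\cG$. We have obtained the following.

\begin{proposition} \label{p1}
For a substitution of finite type, the admitted equations are exactly
\begin{equation}
u_t=f+\sum_{j=1}^rc_j(t)f^{(j)}+Lp, \label{e8}
\end{equation}
where $c_j(t)$ and $p\in F$ are arbitrary and $L$ has order $\dim\fg$. They are also exactly the equations having an $\fn$-valued ZCR \eqref{e7} with the fixed $x$-part $X(x,t,u)$.
\end{proposition}

\section{The size of the Lie algebra} \label{s3}

Let us suppose that $\dim\cG=\infty$, so that the module $\cM=F[\nabla]C$ is free, and find what the equation \eqref{e1} implies for $\cG$. Put $K_j=\partial_jC$. Then $K_j=0$ for $j>0$, and
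\begin{equation}
\partial_l\nabla^kC=\sum_{r=0}^k\binom kr\nabla^rK_{l-k+r}. \label{e9}
\end{equation}
Applying $\partial_l$ to \eqref{e6}, we get
\begin{equation}
\nabla_tK_l+\sum_{i\geq l-n}c_{il}K_i=\sum_kq_k\,\partial_l\nabla^kC+\sum_k(\partial_lq_k)\nabla^kC. \label{e10}
\end{equation}
As for formal conservation laws, the parity of $n$ matters. For even $n$ we take $l=j+n$. Then \eqref{e10} expresses $2f_{u_n}K_j$ through $\nabla_tK_{j+n}$, the $\nabla^rK_i$ with $i>j$, $r\leq i-j$, and the $\nabla^kC$ with $k\leq n$. Thus all $K_j$ lie in $\cM$. For odd $n$ we take $l=j+n-1$. The terms with $K_{j-1}$ cancel, and
\begin{equation}
(\nabla-a_j)K_j=b\,\nabla_tK_{j+n-1}+\sum_{i>j}\ \sum_{r\leq i-j+1}b_{jir}\nabla^rK_i+\sum_{k\leq n}b_{jk}\nabla^kC. \label{e11}
\end{equation}
Here $a_j$, $b$, $b_{jk}$ have order at most $2n$, and $b_{jir}$ has order at most $2n+(i-j+1-r)$.

Put $\cP_N=\cM$ for $N<0$, and
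\[
\cP_N=\cP_{N-1}+\nabla_t\cP_{N-n+1}+FK_{-N},\qquad N\geq0.
\]
By induction, $\cP_N$ is $\nabla$-stable and $\dim\cP_N/\cM<\infty$. So every $Y\in\cP_N$ satisfies $P_1(\nabla)Y=P_2(\nabla)C$ with $P_1\neq0$. We define $\deg Y$ as the order of the fraction $P_1^{-1}P_2$. It equals $-\infty$ exactly for torsion elements. For the other elements,
\begin{equation}
\deg\nabla Y=\deg Y+1,\qquad \deg(\nabla_t-q\nabla^n)Y<\deg Y+n. \label{e12}
\end{equation}
For both parities of $n$, the recursions give $\deg K_j\leq n-j$.

We have $\cP_N=\cM\oplus\cE_N$, where $\cE_N$ is the finite-dimensional space of elements of negative degree. For $Y\in\cE_N$ we can write $\nabla Y=Y'+gC$ with $Y'\in\cE_N$, and then
\begin{equation}
\partial_{i-1}Y=-\nabla\partial_iY+\partial_iY'+(\partial_ig)C+gK_i . \label{e13}
\end{equation}
Descending induction gives $\partial_i\cE_N\subset\cP_N$ for $i\geq0$. Together with \eqref{e9}, this shows that $\cG=\bigcup_N\cP_N$. Hence $\cG$ has rank one over $F[\nabla]$.

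Next, let $\ell_N$ be the maximum of $n$ and of all $\deg\partial_iY$ with $i\geq0$, $Y\in\cE_N$. We claim that
\begin{equation}
\ell_N\leq N+3n,\qquad N\geq-n. \label{e14}
\end{equation}
If $n$ is even or $N<0$, then $\cE_N=0$. Otherwise $\cE_N$ is spanned by $\cE_{N-1}$ and by the projections along $\cM$ of $\nabla_t\cE_{N-n+1}$ and of $K_{-N}$. We estimate these two projections.

Let $Y\in\cE_{N-n+1}$ and $\ell=\ell_{N-n+1}$. By \eqref{e13}, $\deg\partial_jY\leq\ell-1$ for $j\geq1$, and $\partial_{-k}Y-(-\nabla)^k\partial_0Y$ has degree less than $\ell+k$ for $k\geq1$. Consider
\[
\partial_j\nabla_tY=\nabla_t\partial_jY+\sum_{i\geq j-n}c_{ij}\partial_iY,\qquad j\geq0.
\]
Terms of degree $\ell+n$ can occur only for $j=0$. They are $q\nabla^n\partial_0Y$ and $f_{u_n}(-\nabla)^n\partial_0Y$, and they cancel. So $\deg\partial_j\nabla_tY\leq\ell+n-1$. The $\cM$-component of $\nabla_tY$ has degree less than $n$, and by \eqref{e9} it obeys the same bound.

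For $K_{-N}$, let us say that $Y$ has weight at most $\kappa$ if $\deg Y\leq\kappa$ and $\deg\partial_iY\leq\kappa+2n-i$ for all $i\in\mathbb{Z}$. Thus $C$ has weight at most $0$. By \eqref{e4} and \eqref{e5}, the operators $\nabla$ and $\nabla_t$ raise the weight by at most $1$ and $n$. A factor of order at most $2n+k$, $k\geq0$, raises it by at most $k$. If $Z=(\nabla-a)Y$ has weight at most $\kappa+1$ and $a$ has order at most $2n$, then $Y$ has weight at most $\kappa$, by descending induction in
\[
\partial_{i-1}Y=\partial_iZ+(\partial_ia)Y-(\nabla-a)\partial_iY .
\]
Now \eqref{e11} shows that $K_j$ has weight at most $n-j$. Hence $\deg\partial_iK_{-N}\leq N+3n$ for $i\geq0$. By \eqref{e9}, the same holds for the $\cM$-component of $K_{-N}$. This proves \eqref{e14} by induction.

Finally, consider the finite-dimensional spaces $S_N=\{Y\in\cP_N:\deg Y\leq N\}$, $N\geq0$, which exhaust $\cG$. By \eqref{e9} and \eqref{e14},
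\[
\dim(S_N+MS_N)/S_N\leq3n\qquad\text{for }M=\nabla,\partial_0,\partial_1,\dotsc.
\]
If $S_N$ has codimension $k$ in a space $S'$, it therefore has codimension at most $2k+3n$ in $S'+MS'$. Let $\cU$ be the associative algebra generated by $F$ and $\ad\cG$. Every $M\in\cU$ is a combination of products of $\nabla$ and the $\partial_i$, so $\dim(S_N+MS_N)/S_N$ is bounded in $N$. If $S_N$ contains $r$ elements independent over $F[M]$, this dimension is at least $r$, as one sees by intersecting $S_N$ with the free module which they generate. We have proved the following.

\begin{proposition} \label{p2}
If $\dim\cG=\infty$, then $\cG$ has rank one over $F[\nabla]$ and finite rank over $F[M]$ for every $M\in\cU$.
\end{proposition}

\section{The indecomposable substitutions} \label{s4}

Let us split \eqref{e2} into simpler substitutions; compare \cite[Lemma~1]{I05}. Suppose that $\fg$ preserves a foliation of codimension $k$, $0<k<m$. In the normal gauge, $X$ and $T$ preserve it too. So there are functions $\eta=(\eta^1,\dotsc,\eta^k)$ of $x,t,y$ such that $D\eta$ and $D_t\eta$ depend on $y$ only through $\eta$.

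The fields $C,\dotsc,\nabla^{j-1}C$ project to the $\eta$-space, where they span an involutive distribution independent of the $u_i$. Its rank grows by one with $j$ until it reaches $k$, because a rank which stops growing once stays constant. Let $w(x,t,\eta)$ be a first integral, nonconstant in $\eta$, of the distribution of rank $k-1$. As a function of $v,v_1,\dotsc$ it has order exactly $m-k$. Hence $w,\dotsc,D^{k-1}w$ can replace $\eta$, and $D^kw$ depends on $u$. Thus \eqref{e2} is a composition $v\to w\to u$ of substitutions between evolution equations, of orders $m-k$ and $k$.

We may therefore assume that $\fg$ preserves no foliation. Suppose that $\dim\cG=\infty$.

For $m\geq2$ we use Cartan's classification of the infinite-dimensional primitive Lie algebras \cite{G70}. In suitable formal coordinates, the closure of $\fg$ contains all divergence-free, or all Hamiltonian, or all contact vector fields. In each case it contains the fields generated by polynomials in two conjugate variables $\xi,\eta$, with their Poisson bracket. Take $Y,Z_1,Z_2,\dotsc\in\fg$ whose lowest terms correspond to $\xi^2\eta^2,\eta,\eta^2,\dotsc$; in the contact case the contact variable has weight two. The lowest term of $(\ad Y)^kZ_j$ corresponds to $\pm(2j)^k\xi^k\eta^{j+k}$, so these fields are independent. Their lifts to $\cG$ are independent over $F$, contrary to Proposition~\ref{p2}.

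For $m=1$ we use an identity for vector fields on a line, well known from Razmyslov's work \cite{R94} and easily checked:
\[
\sum_{\pi\in S_3}\operatorname{sgn}\pi\,\ad Y_{\pi1}\ad Y_{\pi2}\ad Y_{\pi3}=-2W(Y_1,Y_2,Y_3),
\]
where $W$ is the Wronskian of the coefficients. Let $\cR$ be the ring of those functions in $F_v$ which act on $\cG$ as elements of $\cU$. It is stable under $D$ and the $\partial_i$. If all the Wronskians were in $F$, we would have $\dim\cG\leq3$. So $\cR$ contains some $z\notin F$, which is transcendental over $F$. By Proposition~\ref{p2}, the fraction field $\cK$ of $\cR$ is finite over $F(z)$. It is the function field of a curve over $F$, and $\cG$ acts faithfully by rational vector fields on this curve.

At a place of $\cK$ with valuation $\nu$ and local parameter $\tau$, put
\begin{equation}
e=\max\bigl(0,\,1-\nu(D\tau)\bigr). \label{e15}
\end{equation}
Suppose that $e\geq2$. The valuations of elements of $\cR$ generate $\mathbb{Z}$, so some $r\in\cR$ has $\nu(r)\notin e\mathbb{Z}$. Then $\nu(D^kr)=\nu(r)-ke$, and we may assume $\nu(r)<0$. The operator $\nabla$ increases every sufficiently high pole order of a vector field by exactly $e$. For large $N$, the pole orders of $r^NC$ and $r^{N+1}C$ are high and differ modulo $e$. So these two fields are independent over $F[\nabla]$, which is impossible.

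Hence $D$ preserves every valuation ring of $\cK$. So does $\partial_i$ as soon as $\partial_i\tau=0$, and by descent so does $\cG$. The everywhere regular vector fields on a curve form a space of dimension at most three, which is a contradiction. Recalling that a finite-dimensional transitive algebra on a line lies in $\fsl_2$, we arrive at the following.

\begin{proposition} \label{p3}
Every substitution admitted by an equation \eqref{e1} is a composition of substitutions of finite type. A first-order substitution is of finite type, and a change $v\mapsto\tilde v(x,t,v)$ makes it a Riccati equation for $v$.
\end{proposition}

\section{The chains of substitutions} \label{s5}

A composition of substitutions of finite type need not be of finite type. Let $\dim\cG=\infty$. Our aim in this section and the next two is to prove, by induction on $m$, that $m=2$, that after a change $v\mapsto\tilde v(x,t,v)$ the substitution has the form
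\begin{equation}
w_1=\beta(x,t,u),\qquad v_1=A_0(x,t,w)+A_1(x,t,w)v+A_2(x,t,w)v^2, \label{e16}
\end{equation}
and that $\rho=(f_{u_n})^{-1/n}$ is not a total derivative in $F$.

In the chain of Proposition~\ref{p3} there is a step $w'\to w$ such that $w\to u$ is of finite type and $w'\to u$ is not. Let $\cG_w$ and $\cG'$ be the algebras of these two substitutions; both are quotients of $\cG$. Let $m'\geq1$ be the order of $w\to u$. Let $\fb$ be the finite-dimensional complex algebra of the step $w'\to w$, and $X_{\fb}(x,t,w)$ its $x$-part in the normal gauge. Every element of $\cG'$ is a sum $a+Y$ with $a\in\cG_w$ and $Y\in F_w\otimes\fb$, since $C$ has this form with $Y=0$, and
\begin{equation}
\nabla(a+Y)=\nabla a-a(X_{\fb})+DY+[X_{\fb},Y], \label{e17}
\end{equation}
where $\nabla a$ is computed in $\cG_w$.

Take a chain of ideals $\fb=\fb_0\supset\fb_1\supset\dotsb\supset0$ with simple or abelian quotients, and put $\cI_k=\cG'\cap(F_w\otimes\fb_k)$. These are ideals stable under $\nabla$, $\nabla_t$ and the $\partial_i$. Choose $k$ such that
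\[
\cA=\cG'/\cI_k\ \text{ is finite-dimensional},\qquad \cN=\cI_k/\cI_{k+1}\ \text{ is not}.
\]
Then $\cN\subset F_w\otimes\fs$, where $\fs=\fb_k/\fb_{k+1}$ is simple or abelian. By descent, $C$ is not a torsion element of $\cG'/\cI_{k+1}$. Therefore $\cN$ has rank one over $F[\nabla]$ and inherits the function $\deg$.

We call an element \emph{$C$-finite} if it lies in a finite-dimensional $C$-stable space. We need two facts.

(i) \emph{If $m'\geq2$, all elements of $\cN$ are $C$-finite.} The $C$-finite functions in $F_w$ form an $F$-algebra. It is stable under each of $\alpha=D,\partial_i$, because $F\alpha+\cG_w$ is finite-dimensional and stable under $\ad C$. It contains the coefficients of $X_{\fb}$, because $Cw=0$. It remains to use \eqref{e17}.

(ii) \emph{If $m\geq3$ and \eqref{e2} is a composition $v\to z\to u$ with $u=z_1$, all elements of $\cG$ are $C$-finite.} In the coordinates $z,v,\dotsc,v_{m-2}$ we have $C=\partial/\partial z$. The fields
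\[
B=[C,D]=b\,\frac{\partial}{\partial v_{m-2}},\qquad B'=[B,D]=b\,\frac{\partial}{\partial v_{m-3}}+b'\frac{\partial}{\partial v_{m-2}}
\]
contain no $u_i$. If $b$ is not $C$-finite, then all $(\ad C)^kB$ and $(\ad C)^kB'$ are independent. These are the leading coefficients of $\nabla^kB$ and $\nabla^kB'$ as polynomials in $u$ at $u_1=u_2=\dotsb=0$. Then $B$ and $B'$ are independent over $F[\nabla]$, contrary to Proposition~\ref{p2}. So $B$ is $C$-finite. The $C$-finite vertical fields form a Lie algebra. It is stable under the $\partial_i$, $i\geq0$, which commute with $C$, and under $\nabla$, since $[\ad C,\nabla]=\ad B$. Hence it contains $\cG$.

\section{The abelian case} \label{s6}

Let $\fs$ be abelian. Then $\cG$ acts on $F_w\otimes\fs$ through the finite-dimensional algebra $\cA$, which is spanned by the $\nabla^kC$.

Take a non-torsion element $Y_1\in\cN$. The $F[\nabla]$-module $\cP$ generated by $Y_1$ and all $\partial_iY_1$, $i\in\mathbb{Z}$, is finitely generated. It is therefore the sum of $F[\nabla]Y_1$ and a finite-dimensional space, and by descent it is stable under all $\partial_i$. Its torsion is finite-dimensional and also stable. Modulo torsion, $\cP$ is free with one generator $Y_0$. We work modulo torsion and write
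\[
\alpha Y_0=R_\alpha(\nabla)Y_0,\qquad \nabla_tY_0=Q(\nabla)Y_0+Z,\qquad \deg Z<\deg Y_0 .
\]
Here $\alpha$ is one of the $\partial_i$ or an element of $\cA$, while $R_\alpha$ and $Q=qD^n+\dotsb$ are differential operators. Put $\alpha'=[\alpha,\nabla]$.

Let $\Phi$ be either the family of all $\partial_i$ or a subspace of $\cA$ stable under $\nabla$ and $\nabla_t$. By the Leibniz rule, the number
\[
\max\bigl(0,\ \max_{\alpha\in\Phi}\deg\alpha Y-\deg Y\bigr)
\]
does not change when $Y$ is replaced by $P(\nabla)Y$, $P\neq0$. So it is the same for all non-torsion $Y\in\cN$. Let $\mu$ be an upper bound for it, and $\sigma_\alpha$ the coefficient of $D^\mu$ in $R_\alpha$. The commutator $[\alpha,\nabla_t]$ is a combination of members of $\Phi$. Applying it to $Y_0$ and using $n\geq2$, we see that
\[
\alpha(Q)+[Q,R_\alpha]+nqD^{n-1}R_{\alpha'}
\]
has order at most $n+\mu-2$, where $\alpha(Q)$ denotes the action on coefficients. The coefficient of $D^{n+\mu-1}$ gives
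\begin{equation}
D(\rho^\mu\sigma_\alpha)+\rho^\mu\sigma_{\alpha'}=
\begin{cases}
\alpha(\rho)&\text{if }\mu=1,\\
0&\text{if }\mu\geq2\text{ or }\Phi\subset\cA.
\end{cases} \label{e18}
\end{equation}

First take $\Phi=\{\partial_i\}$. If $\mu\geq2$, descending induction in \eqref{e18} shows that all $\sigma_\alpha$ vanish. So we may take $\mu=1$, that is,
\begin{equation}
\deg\partial_iY\leq\deg Y+1,\qquad Y\in\cN,\quad i\in\mathbb{Z}. \label{e19}
\end{equation}
With $\mu=1$, the same induction gives
\begin{equation}
\rho\,\sigma_C=\sum_{i\geq0}(-D)^i\partial_i\rho=\frac{\delta\rho}{\delta u}. \label{e20}
\end{equation}
The kernel of $\alpha\mapsto\sigma_\alpha$ in $\cA$ is $\nabla$-stable by \eqref{e18}. By descent it is an ideal. Its codimension is at most one, so it contains $[\cA,\cA]$. Put $\cA_1=\cA$ if $\sigma_C=0$, and $\cA_1=[\cA,\cA]$ otherwise. In both cases $R_\alpha$ is a function for $\alpha\in\cA_1$.

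Now take $\Phi=\cA_1$ and $\mu=0$. Then \eqref{e18} says that $R_{\nabla\alpha}=DR_\alpha$. Hence every $\alpha\in\cA_1$ acts on all of $\cP$, modulo torsion, as multiplication by $R_\alpha$. The solutions of $\alpha Y=R_\alpha Y$, $\alpha\in\cA_1$, therefore have finite codimension in $\cP$ and form an infinite-dimensional space.

Suppose that the only functions in $F_w$ annihilated by $\cA_1$ are those of $F$. Then solutions independent over $F$ are independent over $F_w$, as one sees by applying $\alpha-R_\alpha$ to a shortest relation. There could be at most $\dim\fs$ of them. So $\cA_1$ annihilates some function in $F_w\setminus F$.

It follows that $\cA_1\neq\cA$, and $\sigma_C\neq0$. By \eqref{e20}, $\rho$ is not a total derivative. Also, $C$ raises the degree on $F[\nabla]Y_0$ by exactly one, so $Y_0$ is not $C$-finite. By (i), $m'=1$. Then $[\cA,\cA]$ annihilates $w$, so $\cG_w$ is abelian and hence one-dimensional. After a change of $w$ we have $w_1=\beta(x,t,u)$. Taking $\beta$ as a new $u$ only multiplies $C$ by an element of $F$, so (ii) gives $m=2$. The form \eqref{e16} follows from Proposition~\ref{p3}.

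\section{The simple case} \label{s7}

Let $\fs$ be simple, with Killing form $\langle\ ,\ \rangle$. By descent for the step $w'\to w$, the $F_w$-span of $\cN$ is an ideal, so it is all of $F_w\otimes\fs$. Let $\cR\subset F_w$ be the $F$-algebra generated by $\langle\cN,\cN\rangle$, and $\cK$ its fraction field. Both are stable under $D$, $D_t$ and the $\partial_i$. Coordinates in a basis taken from $\cN$ can be computed by the Killing form. Hence $\cS=\cK\cN$ is a $\cK$-form of $\fs$, and $\cR\neq F$ because $\dim\cN=\infty$.

\paragraph{The curve.}
We use Razmyslov's method of absorbing traces \cite{R94}. Put $r=\dim\fs$. Let $\cJ\subset\cN$ be the ideal spanned by the values of all multilinear Lie polynomials which alternate in $r$ of their arguments. For such a polynomial and any endomorphism $M$,
\[
\operatorname{tr}M\cdot\Pi(Y_1,\dotsc,Y_r,\dotsc)=\sum_{i=1}^r\Pi(Y_1,\dotsc,MY_i,\dotsc,Y_r,\dotsc).
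\]
With $M=\ad Y\ad Y'$ this gives $\cR\cJ\subset\cJ$. The expression
\[
\sum_\pi\operatorname{sgn}\pi\,\ad(M_1Y_{\pi1})\dotsm\ad(M_rY_{\pi r})Z
\]
is nonzero for independent rank-one operators $M_i$ with a common non-nilpotent image. By Burnside's theorem it is then nonzero for some products $M_i$ of operators from $\ad\cN$. So $\cJ\neq0$ and $\cK\cJ=\cS$.

Some $M=\ad Y\ad Y'$ has trace outside $F$, and hence an eigenvalue $\zeta$ transcendental over $F$. A left eigenvector maps $\cN$ onto an $F[\zeta]$-module which contains a nonzero multiple of $\cR$. This module has finite rank by Proposition~\ref{p2}. Thus $\cK$ is the function field of a curve over $F$.

\paragraph{The slopes.}
Call a place of $\cK$ a \emph{pole} if some element of $\cR$ has a pole there. As in Section~\ref{s4}, every place with $e\geq2$ in \eqref{e15} is a pole. Let $\cV$ be the completion of $\cS$ at a pole. We use the slope decomposition of a differential module over a complete valued field \cite[Chapter~6]{K10}. It gives $\cV=\bigoplus_{\lambda\geq e}\cV_\lambda$, with a discrete valuation on each summand, such that $\nabla$ lowers the valuation by exactly $\lambda$ on $\cV_\lambda$ for $\lambda>e$, and by at most $e$ on $\cV_e$. If $e\geq1$, the lowering on $\cV_e$ is also exact for sufficiently negative valuations, because $\nabla(\tau^jY)=\tau^j(j\tau^{-1}D\tau+\nabla)Y$.

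Let $\lambda>0$. The graded space of $\cV_\lambda$ has periods $1$ and $\lambda$. So its pieces in a half-open interval of length $\lambda$ have total dimension $\lambda\,[F_1:F]\dim\cV_\lambda$, where $F_1$ is the residue field and $\dim\cV_\lambda$ is taken over the completion of $\cK$. Lift a basis of these pieces to $\cS$, and multiply the lifts by an element of $\cR$ which has a high pole and brings them into $\cJ$. Their leading terms show that they are independent over $F[\nabla]$. Hence every nonzero summand with $\lambda>0$ satisfies
\begin{equation}
\lambda\,[F_1:F]\dim\cV_\lambda=1. \label{e21}
\end{equation}
The number $\lambda\dim\cV_\lambda$ is an integer. Since $\dim\fs\geq3$, we conclude that $e=0$ at every pole.

Thus $D$ preserves all valuation rings, and also the maximal ideals at the poles. By descent, $\cG$ acts on the curve by regular vector fields vanishing at the poles. This action is nonzero, as $\cK\neq F$. So the curve has genus zero and there are at most two poles.

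At some pole there is a summand with $\lambda>0$. Otherwise, for $Y,Y'\in\cN$, the functions $\langle\nabla^kY,Y'\rangle$ would have bounded poles, and $\cN$ would be a torsion module. We fix such a pole. By \eqref{e21}, $F_1=F$, so we can place the pole at $z=\infty$, with
\[
\cK=F(z),\qquad Dz=\alpha z+\beta,\qquad D_tz=\gamma z+\delta,\qquad \alpha,\beta,\gamma,\delta\in F .
\]
The formula for $D_tz$ holds because $D_t$ normalizes the image of $\cG$, which is a nonzero subspace of $F\partial_z+Fz\partial_z$.

The $\cV_\lambda$-component of a non-torsion $Y\in\cN$ has valuation $-\lambda\deg Y+\mathrm{const}$. Comparing an element of $\cJ$ with its multiple by a function having a pole, we see that the positive slope is unique. So $\cV=\cV_0\oplus\cV_{1/d}$ with $\dim\cV_{1/d}=d$.

\paragraph{The diagonal form.}
The graded pieces of $\cV_{1/d}$ are one-dimensional, so the leading part of $\nabla^d$ is a multiple of $z$. Put $z=k^d$ and $\omega=\exp(2\pi i/d)$. The leading part of $\nabla$ has distinct eigenvalues, and the usual formal diagonalization gives a basis $E_0,\dotsc,E_{d-1}$, cyclically permuted by $k\mapsto\omega k$, with
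\[
\nabla E_j=\chi(\omega^jk)E_j,\qquad \chi=\chi_1k+\chi_0+\dotsb,\qquad\chi_1\neq0 .
\]
The iterates of $\nabla-ck$ are bounded exactly on the line of $E_j$ for $c=\omega^j\chi_1$, exactly on $\cV_0$ for $c=0$, and on no nonzero element for other $c$. By the Leibniz rule these subspaces form a grading. Hence there is a semisimple element $h$ with $[h,E_j]=\omega^jE_j$ and $[h,\cV_0]=0$. The $E_j$ generate an ideal, that is, everything, and they commute with $[\cV_0,\cV_0]$. So $\cV_0$ is a Cartan subalgebra, and $d$ is the number of roots of $\fs$.

Since $\nabla_t$ commutes with $\nabla$, it preserves the line of $E_0$. By \eqref{e12},
\begin{equation}
\nabla_tE_0=\sigma E_0,\qquad \sigma=\sigma_nk^n+\dotsb,\qquad \sigma_n=q\chi_1^n,\qquad D\sigma=D_t\chi . \label{e22}
\end{equation}
The coefficient of $k^n$ gives $D\sigma_n+\frac nd\alpha\sigma_n=0$. Replacing $z$ by $\sigma_n^{d/n}z$, we get $\alpha=0$ and $D\sigma_n=0$. Now $\partial_iz\in F$ by descending induction, and after a shift by an element of $F$ the function $z$ depends on $x,t,y$ only. Then $\beta=\beta(x,t,u)$ with $\beta_u=Cz\neq0$, and we take $\beta$ as a new $u$. So \eqref{e2} is a composition $v\to z\to u$ with $u=z_1$, and $\gamma=\gamma(t)$.

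Suppose that $\fs=\fsl_2$, so that $d=2$. Since $\langle E_0,E_1\rangle\neq0$, the series $\sigma(k)+\sigma(-k)$ is a logarithmic $t$-derivative and has no positive powers of $k$. So $n$ is odd. The coefficient of $k^{n-2}$ in \eqref{e22} gives
\begin{equation}
D\sigma_{n-2}+\tfrac n2\sigma_nu=
\begin{cases}
0&\text{if }n>3,\\
D_t\chi_1+\frac12\gamma\chi_1&\text{if }n=3.
\end{cases} \label{e23}
\end{equation}
As $u$ is not a total derivative in $F$, we get $n=3$, and $\chi_1$ is not a total derivative. Neither is $\rho$, which differs from $\chi_1$ by a factor depending on $t$.

For $m=2$, Proposition~\ref{p3} gives $\fs=\fsl_2$ and \eqref{e16}, and our aim is reached. It remains to exclude $m\geq3$.

\paragraph{Reduction to a scalar linear problem.}
Let $m\geq3$. Since $u=z_1$, the algebra $\cG$ is spanned by fields containing no $u_i$. The same is true for its $\partial_i$-stable subspaces, and hence for $\cN$. By (ii), these elements are $C$-finite. If $(C-c)^NY=0$, then $\sum_j(-z)^j(C-c)^jY/j!$ is an eigenvector of $C$, and $Y$ is a combination of such eigenvectors with polynomial coefficients. So $\cS$ has a basis of eigenvectors containing no $u_i$. Its structure constants are rational eigenfunctions of $\partial_z$, and therefore lie in $F_0$. After an algebraic extension,
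\[
\cS=\fs\otimes F(z),\qquad \ad C=\partial_z+\ad H,\qquad \nabla=D+\ad(X_0+uH),
\]
where $H\in\fs\otimes F_0$ is semisimple and $X_0\in\fs\otimes F_0(z)$.

The automorphism $k\mapsto\omega k$ sends $h$ to $\omega^{-1}h$. Invariant polynomials take constant values on $h$, because $\ad h$ has constant eigenvalues. As $h$ is not nilpotent, $d$ divides the degree of some basic invariant. These degrees do not exceed the Coxeter number $d/\operatorname{rank}\fs$. So $\fs=\fsl_2$, and $n=3$ by \eqref{e23}. (This step parallels the irregularity bound of \cite{KS16}.)

Next, the fields $(\ad C)^jB$, with $B$ as in (ii), generate a solvable Lie algebra. To see this, note that $B$ is the characteristic field of $v\to z$, a substitution of order $m-1\geq2$. If it is not of finite type, it has the form \eqref{e16} by induction, and the fields in question commute. Otherwise, let $\cG_1$ be its algebra, and $\mathcal{L}\subset\cG_1$ the subalgebra of multiples of $\partial/\partial v_{m-2}$. Consider the functions $Y(v_{m-3})$ for those $Y\in\cG_1$ which have only $v_{m-2}$- and $v_{m-3}$-components. They form a finite-dimensional $\mathcal{L}$-module over $F_z$, which contains $Z(v_{m-2})=-(\nabla Z)(v_{m-3})$ for $Z\in\mathcal{L}$. Adding $v_{m-2}$, we get a faithful finite-dimensional module. A function annihilated by one nonzero element of $\mathcal{L}$ is annihilated by all of them. Applying this to highest weight vectors, we see that $\mathcal{L}$ cannot contain $\fsl_2$, so it is solvable.

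The image of our solvable algebra in $\cS$ spans a $C$-stable subalgebra. As above, this subalgebra is spanned by eigenvectors of $C$, and these do not depend on $z$. So a gauge transformation over $F_0$ makes it lower triangular and makes $H=\operatorname{diag}(\eta,-\eta)$. The image of $B$ is $\partial_zX_0+[H,X_0]-H_x$. Hence the upper right entry $\xi$ of $X_0$ satisfies $\xi_z+2\eta\xi=0$. It is rational in $z$, and it is nonzero because the image of $\cG$ is not solvable. Therefore $H=0$ and $\xi\in F_0$, and we normalize $\xi=-1$. The matrix $\partial_zX_0$ is $C$-finite, so $X_0$ is polynomial in $z$.

The commuting operators $\nabla$ and $\nabla_t$ now correspond to a compatible linear system $\varphi_{xx}=V\varphi$, $\varphi_t=P\varphi_x-\frac12P'\varphi$, where the prime denotes $D$. Thus
\begin{equation}
D_tV=-\tfrac12P'''+2VP'+V'P. \label{e24}
\end{equation}
Here $P\in F(z)$, and $V$ is polynomial in $z$ and affine in $u$, with coefficients in $F_0$. The function $P$ has no pole at a finite point $z_0$, since $D(z-z_0)\neq0$ and the pole of $P'''$ could not cancel. To leading order, $\chi=\pm2\sqrt V$ and $\sigma=P\chi$. So $V$ and $P$ have degree one in $z$. The leading coefficient of $V$ depends on $u$, because $\chi_1$ is not a total derivative.

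\paragraph{The contradiction.}
A change $x\mapsto\tilde x(x,t)$, with the usual rescaling of $\varphi$, and a shift of $z$ by an element of $F_0$ give
\[
V=zU+b,\qquad z'=u=U+a,\qquad P=zp+r,
\]
where $a,b\in F_0$, $p,r\in F$ and $p\neq0$. The coefficient of $z^2$ in \eqref{e24} is $2Up'+U'p=0$. So $p=c(t)U^{-1/2}$ with $c\neq0$, and $3Up''+3U'p'+U''p=Up''$. With $\varepsilon=\delta+\frac12p''-ur$, the coefficients of $z^0$ and $z^1$ become
\begin{align}
U\varepsilon&=-\tfrac12\bigl(r'''+3ap''+3a'p'+a''p\bigr)+2b(up+r')+b'r-b_t, \label{e25}\\
\varepsilon'&=3uUp+Ur'-(ar)'+2bp'+b'p-\gamma(u+U)+a_t . \label{e26}
\end{align}
If $r$ has order $j\geq0$, then $\varepsilon'$ has order $j+4$ by \eqref{e25}, which contradicts \eqref{e26}. So $r\in F_0$. If $a\neq0$, then $\varepsilon'$ has order three, which again contradicts \eqref{e26}. So $a=0$ and $\varepsilon=2bp+\psi/U$ with $\psi\in F_0$. But then the term $3uUp=3cU^{3/2}$ in \eqref{e26} cannot cancel. This excludes $m\geq3$ and completes the induction.

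Combining this with Proposition~\ref{p1}, we have proved our main result.

\begin{theorem} \label{t1}
Let a substitution \eqref{e2} be admitted by an equation \eqref{e1} of order $n\geq2$. Then one of the following holds.
\begin{enumerate}
\item[(a)] The substitution is of finite type. The equations admitting it form the continual class \eqref{e8}, which is also the class of equations having an $\fn$-valued ZCR \eqref{e7} with the fixed $x$-part $X(x,t,u)$.
\item[(b)] The substitution is not of finite type. Then $m=2$, the substitution has the form \eqref{e16} after a change $v\mapsto\tilde v(x,t,v)$, and $(f_{u_n})^{-1/n}$ is not a total derivative.
\end{enumerate}
In particular, (a) holds whenever $m\neq2$, and whenever $f_{u_n}$ depends on $x,t$ only.
\end{theorem}

\section{The exceptional substitutions} \label{s8}

Let us find how many equations can admit a substitution in the case (b). In this section the substitution and the equations do not depend on $t$, so the admitted right-hand sides form a complex vector space.

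We may take \eqref{e16} independent of $t$, with $u=w_1$ and $C=\partial/\partial w$. Then $\cG=FC\oplus\cI$, where $\cI$ consists of multiples of $\partial/\partial v$. The ideal $[\cG,\cG]\subset\cI$ is nonzero, since a transitive abelian algebra is finite-dimensional. It is preserved by every admitted flow. So every such flow induces an evolution equation for $w$, namely $w_t=\gamma w+\delta$ with a constant $\gamma$ and $\delta\in F$.

If $\fb=\fsl_2$, then by \eqref{e22} and \eqref{e23} every admitted equation of order at least two has order three, with $f_{u_3}$ fixed up to a constant factor. Any two such right-hand sides are then dependent modulo those of order at most one.

Otherwise we can take $v_1=a(x,w)v+b(x,w)$. By Proposition~\ref{p1} for the step $v\to w$, every admitted flow has $v_t=g_1v+g_0$ with $g_0,g_1\in F_w$. Let $\cF$ be the space of coefficients of $v\,\partial/\partial v$ in $\cI$. It is stable under $D$ and $\partial/\partial w$, and it contains $a_w$.

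If $\dim\cF=\infty$, we take $\cN=\cF$. For flows with $\gamma=0$, the field $T$ acts on $\cN$ as $\delta C$.

If $\dim\cF<\infty$, we take $\cN=\cI\cap F_w\,\partial/\partial v$. From $[C,T]\in\cG$ we get $\partial g_1/\partial w\in\cF$, so $g_1$ lies in a fixed space which contains $\cF$ with codimension at most one. For $\gamma=0$ we also have $Dg_1=a_w\delta\in\cF$. Hence the classes of $g_1$ modulo $\cF$, for flows with $\gamma=0$, are constant multiples of one class. If $\gamma=0$ and $g_1\in\cF$, then $T$ acts on $\cN$ as an element of $\cG$.

In both cases, $T$ acts on $\cN$ as an element of $\cG$ for a subspace of flows of codimension at most two. For these flows $\nabla_t$ raises the degree by at most one, by \eqref{e19}. By \eqref{e12}, they have order at most one.

Finally, we give an example. Let $\phi(w)$ be the Airy function, $\phi_{ww}=w\phi$, and define a second-order substitution by
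\begin{equation}
u=w_1,\qquad v_1=wv+b,\qquad b=\int_0^w(w-\eta)\,\mathrm{e}^{x\eta}\phi(\eta)\,d\eta . \label{e27}
\end{equation}
Its algebra contains all the fields $\partial_w^k(\mathrm{e}^{xw}\phi)\,\partial/\partial v$. They are independent, because $\phi$ satisfies no linear equation with constant coefficients. So \eqref{e27} is not of finite type.

From the identity $D(v+b_w)=w(v+b_w)+u\,\mathrm{e}^{xw}\phi$ we see that the equations
\[
w_t=-D\Theta,\qquad v_t=\mathrm{e}^{xw}J-(v+b_w)\Theta
\]
are compatible with \eqref{e27} whenever $DJ=u(\phi\Theta-xJ)$. Direct differentiation shows that this condition holds for the two pairs
\begin{align*}
\Theta&=\frac1u+x^2-w,& J&=x\phi-\phi_w,\\
\Theta&=-\frac{u_1}{u^3}+\frac{3x}{u}+x^3-xw,& J&=\Bigl(\frac1u+x^2\Bigr)\phi-x\phi_w .
\end{align*}
The corresponding equations $u_t=-D^2\Theta$ do not contain $w$:
\begin{equation}
\begin{aligned}
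u_t&=-D^2\Bigl(\frac1u\Bigr)+u_1-2,\\
u_t&=D^2\Bigl(\frac{u_1}{u^3}-\frac{3x}{u}\Bigr)+xu_1+2u-6x .
\end{aligned} \label{e28}
\end{equation}
We have obtained the following.

\begin{theorem} \label{t2}
Let a $t$-independent substitution be not of finite type. Then the right-hand sides of the $t$-independent equations admitting it form a space of dimension at most two modulo those of order at most one. The bound is attained by the substitution \eqref{e27} with the equations \eqref{e28}.
\end{theorem}

\section{Conclusion} \label{s9}

We have shown that both properties of the Miura transformation found in \cite{S05} hold for every substitution of order $m\neq2$ which is admitted by an equation of order at least two. For the Miura transformation itself, $\fg=\fn=\fsl_2$ and $L=-(D^3+2uD+u_1)$. The condition on $m$ cannot be dropped, by \eqref{e27}. Neither can the condition $n\geq2$, since $u_t=u_1$ admits every substitution which does not contain $x$ and $t$.

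The two cases of Theorem~\ref{t1} are separated by the existence of a continual class. Indeed, if two equations admit \eqref{e2}, the difference of their right-hand sides at a fixed $t$ admits the substitution with $t$ frozen. In the case (b) these differences have bounded order, by Theorem~\ref{t2}. Also, a $t$-independent substitution of any order which is admitted by $t$-independent equations of three different orders greater than one, for instance by a hierarchy, is admitted by a continual class.

Our results are local and analytic. We have not listed all the coefficients in \eqref{e16} which give exceptions, and we have not treated substitutions which change the independent variables, such as those of \cite{S93}.

\begin{thebibliography}{99}

\bibitem{M68} R.M. Miura, Korteweg--de Vries equation and generalizations. I, J. Math. Phys. 9 (1968) 1202--1204.

\bibitem{S05} S. Sakovich, On continual classes of evolution equations, arXiv:nlin/0501038.

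\bibitem{S90} S.Yu. Sakovich, On the polynomial Miura transformation, Phys. Lett. A 146 (1990) 32--34.

\bibitem{Sok88} V.V. Sokolov, On the symmetries of evolution equations, Russian Math. Surveys 43:5 (1988) 165--204.

\bibitem{S95} S.Yu. Sakovich, On zero-curvature representations of evolution equations, J. Phys. A 28 (1995) 2861--2869.

\bibitem{St98} S.Ya. Startsev, Differential substitutions of the Miura transformation type, Theor. Math. Phys. 116 (1998) 1001--1010.

\bibitem{St17} S.Ya. Startsev, On differential substitutions for evolution systems, Ufa Math. J. 9:4 (2017) 108--113.

\bibitem{Kh95} S.V. Khabirov, Extension of differential substitutions, Russian Acad. Sci. Izv. Math. 44 (1995) 415--426.

\bibitem{I05} S. Igonin, Miura type transformations and homogeneous spaces, J. Phys. A 38 (2005) 4433; arXiv:nlin/0412036.

\bibitem{I06} S. Igonin, Coverings and fundamental algebras for partial differential equations, arXiv:nlin/0301042.

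\bibitem{Mar93} M. Marvan, On zero-curvature representations of partial differential equations, in: Differential Geometry and Its Applications, Silesian University, Opava, 1993, 103--122.

\bibitem{IM13} S. Igonin, G. Manno, Lie algebras responsible for zero-curvature representations of scalar evolution equations, arXiv:1303.3575.

\bibitem{G70} V. Guillemin, Infinite dimensional primitive Lie algebras, J. Differential Geom. 4 (1970) 257--282.

\bibitem{R94} Yu.P. Razmyslov, Identities of Algebras and Their Representations, American Mathematical Society, Providence, 1994.

\bibitem{K10} K.S. Kedlaya, $p$-adic Differential Equations, Cambridge University Press, Cambridge, 2010.

\bibitem{KS16} M. Kamgarpour, D.S. Sage, A geometric analogue of a conjecture of Gross and Reeder, arXiv:1606.00943.

\bibitem{S93} S.Yu. Sakovich, On Miura transformations of evolution equations, J. Phys. A 26 (1993) L369--L373.

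\end{thebibliography}

\end{document}
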